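# Information limits for correlation among mixed-type traits in phylogenetic multivariate probit models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The phylogenetic multivariate probit model is used to infer correlation among binary and continuous traits, and it can now be fitted to large trees. How much a large tree can reveal about that correlation has remained unknown. We answer this question for every ultrametric tree. Scale the tree to height one and let $t_v$ be the heights of its internal nodes. For a pair of traits of which $k\in\{0,1,2\}$ are binary, the Fisher information about their correlation is $1+\sum_v t_v^{k/2}$, up to factors that do not depend on the tree. For two binary traits this is the total branch length. On Yule trees with $N$ tips, the optimal estimation error is $N^{-1/2}(\log N)^{k/4}$. On Kingman's coalescent it is $N^{-1/4}$ for a mixed pair, and the correlation between two binary traits cannot be learned at all: with infinitely many tips, all its values still give mutually absolutely continuous laws.

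## 1. Introduction

Comparative biologists often ask whether two traits change together along an evolutionary history. The question is hardest for binary traits, which may be shared by thousands of taxa and yet have changed only a few times. Maddison and FitzJohn (2015) describe the resulting pseudoreplication as an unsolved challenge. Grafen and Ridley (1997) argue that a uniform clade should count once, and the simulations of Gardner and Organ (2021) point to the number of independent changes as the real sample size.

The threshold model treats each binary trait as the sign of a latent Brownian motion on the tree (Felsenstein, 2005, 2012). Cybis et al. (2015) and Zhang et al. (2021) develop it into a Bayesian multivariate probit model for mixed-type traits, and the latter fit it to 535 HIV sequences under a coalescent tree prior. Fitting larger trees is worthwhile if they give better estimates of correlation. To our knowledge, no theorem says when they do, or how fast.

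Existing large-tree theory concerns other models or other parameters. It covers Gaussian traits (Ané, 2008; Ho and Ané, 2013; Ané, Ho and Roch, 2017), their effective sample sizes (Bartoszek, 2016), and ancestral states (Ho and Dinh, 2022). Closest to our problem, Ho et al. (2019) prove consistency for the rate of one symmetric two-state Markov trait, under conditions on the tree. They use the independence of squared contrasts along disjoint paths. In the probit model this independence fails, because the chance of a contrast depends on the unobserved distance of an ancestor from the threshold.

We determine the Fisher information up to constant factors, for every ultrametric tree and every nonsingular correlation matrix. It matches the expected number of phylogenetically separate contrasting pairs, the count used in pairwise comparisons (Read and Nee, 1995; Maddison, 2000). For the upper bound, we absorb a change of correlation into the latent process wherever some binary trait is far from its threshold. For the lower bound, we build local statistics with small bias and use the log-concavity of the latent posterior to remove the bias that remains.

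We then locate the threshold at which correlation becomes recoverable on an infinite tree, and apply the results to the two standard tree models (Table 1).

**Table 1.** Orders of the information and of the best estimation error.

| | Two continuous | Mixed | Two binary |
|---|---|---|---|
| Information, any tree | $N$ | $1+\sum_v\sqrt{t_v}$ | $1+\sum_v t_v$ |
| Error, Yule tree | $N^{-1/2}$ | $N^{-1/2}(\log N)^{1/4}$ | $N^{-1/2}(\log N)^{1/2}$ |
| Error, Kingman's coalescent | $N^{-1/2}$ | $N^{-1/4}$ (with positive probability) | does not tend to zero |

## 2. Modeling

### 2.1. The probit model on an ultrametric tree

Consider a bifurcating tree with positive branch lengths and $N\ge2$ tips, all at height zero. Choose the time unit so that each internal node $v$ has height $t_v\le1$, and extend the root to a point $o$ of height one. Let $n(t)$ be the number of lineages at height $t$.

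A latent process $X\in\mathbb R^P$ starts from $X_o\sim\mathcal N(x_0,\sigma_0^2R)$, with $\sigma_0>0$. It evolves down the tree as a Brownian motion with correlation matrix $R$. At tip $i$ we observe $Y_i^a=\operatorname{sgn}X_i^a$ if trait $a$ is binary, and $Y_i^a=X_i^a$ if it is continuous. This is the model of Zhang et al. (2021), with the tree and the scales of the continuous traits given. Knowing them can only help, and none of the statistics we construct uses the scales.

Constants $c,C>0$ depend only on $P$, $x_0$, $\sigma_0$ and a lower bound for the smallest eigenvalue of $R$, unless stated otherwise. We write $\asymp$ for equality up to such constants.

### 2.2. Effective sample size and main results

Let $\rho=R_{12}$, and let $k$ be the number of binary traits among traits 1 and 2. We list the binary ones first. Define
$$N_k=1+\sum_v t_v^{k/2}.$$
A *pairing* is a set of pairs of tips whose connecting paths share no edge. A pair is a *contrast* if its tips differ in each of the traits $1,\dots,k$. Let $K$ be the largest size of a pairing that consists of contrasts. For $k=1$ this is the parsimony score.

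**Theorem 1.** *Let $k_{ab}$ be the number of binary traits among $a$ and $b$. On every tree, the Fisher information matrix $\mathcal I$ for $(R_{ab})_{a<b}$ satisfies*
$$c\,\operatorname{diag}(N_{k_{ab}})\preceq\mathcal I\preceq C\,\operatorname{diag}(N_{k_{ab}}).$$
*Moreover, $N_k\asymp1+\mathbb EK$ for $k=1,2$.*

In particular, the laws of the data at two values of $R_{12}$ satisfy
$$\|\mathbb P_\rho-\mathbb P_\theta\|_{\rm TV}\le C|\rho-\theta|\sqrt{N_k}.\tag{2.1}$$
Hence no estimator has error $\delta=o(N_k^{-1/2})$ with probability at least $p>0$ throughout an interval. Otherwise, more than $2/p$ values spaced $3\delta$ apart would give disjoint events of total probability above one.

Information is an average, and rare data sets can dominate it. We therefore also study an *infinite tree*, meaning an increasing union of finite trees with $n(t)<\infty$ for $t>0$. A *ray* is a path from $o$ to height zero. Write $t_{u\wedge u'}$ for the height at which two rays separate.

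**Theorem 2.** *Observe all tips of an infinite tree, and let $k\in\{1,2\}$.*

*(a) Suppose that some probability measure $\nu$ on rays has $\iint t_{u\wedge u'}^{-k/2}\,d\nu\,d\nu<\infty$. Then there are a statistic $\hat\rho$ and an observable event such that, for every $R$, the event has positive probability and $\hat\rho=\rho$ almost surely on it.*

*(b) Suppose that $n(t)=O(t^{-k/2})$. Then correlation matrices that differ only in $\rho$ give mutually absolutely continuous laws of the data.*

In case (b), the likelihood ratio between any two values of $\rho$ converges almost surely to a finite positive limit as tips are added.

**Theorem 3.** *Let $P=2$ and let $\rho$ range over a compact subinterval of $(-1,1)$. Draw a random tree, rescale it to height one, and reveal it. The following orders hold in probability.*

*(a) On Kingman's coalescent, $N_1\asymp\sqrt N$ and $N_2\asymp\log N$. For $k=1$, some estimator has error at most $CN^{-1/4}$ with probability bounded away from zero. For $k=2$, Theorem 2(b) applies to almost every infinite tree.*

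*(b) On Yule trees, $N_k\asymp N/(\log N)^{k/2}$. For each $\alpha>0$, some estimator has error at most $C_\alpha N_k^{-1/2}$ with probability at least $1-\alpha$, for all $\rho$ and all large $N$.*

By (2.1), these rates are optimal.

## 3. Information bounds

For $k=0$ the information about $\rho$ is of order $N$, since whitening the Gaussian tip values gives $N$ independent vectors. From now on $k\in\{1,2\}$.

We show that all the traits together carry information at most $CN_k$ about $\rho$, and that traits 1 and 2 alone carry at least $cN_k$. The upper matrix bound then follows from the triangle inequality. The lower one follows because the law of each pair of traits depends on only one entry of $R$.

Let $Z$ be the first $k$ coordinates of $X$, let $\Omega$ be their correlation matrix, and put $W=\Omega^{-1/2}Z$. A *level-$j$ point* is a point of height $h_j=4^{-j}$. Set $n_j=n(h_j)$ and $m_j=2^{-kj}n_j$, so that
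$$N_k\asymp\sum_{j\ge0}m_j .$$
Let $\mathcal F_j$ be generated by $X$ at heights at least $h_j$. For a level point $B$, let $d_B$ be its number of descendants at the next level. Let $\Delta_B$ be the increment of $X$ from the preceding level to $B$, with $\Delta_o=0$.

We use two facts repeatedly.

**(F1)** Given all increments below $o$, each $Z_u$ has density at most $C$. Its marginal density is at least $c$ on the unit ball and has bounded derivatives, including those in $\rho$.

**(F2)** Suppose that statistics $T_g$ depend on tips below points $u_g$, and that the subtrees joining each $u_g$ to its tips share no edge. Then the variables $T_g-\mathbb E[T_g\mid X_{u_g}]$ are orthogonal. To see this for two of them, average over the increments in the subtree whose top is lower.

### 3.1. A localized score

In this subsection $|\cdot|$ is the maximum norm. Call a level-$j$ point $B$ *active* if $B=o$ or
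$$|Z_B|\le8\cdot2^{-j}(1+4^j|\Delta_B|^2),$$
and *passive* otherwise. By (F1),
$$\mathbb E\big[\mathbf 1\{B\text{ active}\}(1+4^j|\Delta_B|^2)^2\big]\le C2^{-kj}.\tag{3.1}$$
If $B_0,B_1,\dots$ are consecutive passive points on one lineage, then
$$|\Delta_{B_0}|\le|Z_{B_0}|/8,\qquad\sum_{i\ge1}|\Delta_{B_i}|\le|Z_{B_0}|/2.\tag{3.2}$$
Indeed, a passive point has $2^{-j}\le|Z_B|/8$ and $|\Delta_B|^2\le2^{-j}|Z_B|/8$. Induction gives $|Z_{B_i}|\le2|Z_{B_0}|$ and $|\Delta_{B_i}|\le2^{(1-i)/2}|Z_{B_0}|/8$.

For a point $u$ of positive height, put $\zeta_u=|\Delta_B|+|X_u-X_B|$, where $B$ is the lowest level point at or above $u$.

**Proposition 1.** *There are martingale differences $S_j$, adapted to $\mathcal F_j$, with $\mathbb ES_j^2\le Cm_j$, and random vectors $V_u$ with $|V_u|\le C(|Z_u|+\zeta_u)$, that have the following properties. Put $S=\sum_jS_j$. If $f$ is a smooth function of $X$ at finitely many internal nodes and level points, and $f$ and its gradient are bounded, then*
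$$\partial_\rho\mathbb Ef=\mathbb E[Sf]+\sum_u\mathbb E[V_u\cdot\nabla_uf].\tag{3.3}$$
*If $f$ is a bounded function of the data, then $\partial_\rho\mathbb Ef=\mathbb E[Sf]$.*

*Proof.* Cut the tree at all nodes and level points. A segment $e$ of length $l_e$ carries an increment $\sqrt{l_e}\,\xi_e$, where $\xi_e\sim\mathcal N(0,R)$. Let $s_e$ be the score of $\xi_e$ for $\rho$, and let $S_0$ be the score of $X_o$.

With $\mathbf e_a$ the coordinate vectors, set $U_1=\mathbf e_1\mathbf e_2^\top R^{-1}$ and $U_2=\mathbf e_2\mathbf e_1^\top R^{-1}$. Then $U_aR+RU_a^\top=\partial_\rho R$, and $U_a$ moves only trait $a$. Gaussian integration by parts gives, for any fixed vector $w$,
$$\mathbb E[fs_e]=\mathbb E[U_a\xi_e\cdot\nabla_{\xi_e}f],\qquad \mathbb E[f\,w^\top R^{-1}\xi_e]=\mathbb E[w\cdot\nabla_{\xi_e}f].\tag{3.4}$$

Let $V_o=0$ and $\tau_j=h_j-h_{j+1}$. Define $V$ between a level-$j$ point $B$ and the next level as follows.

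- If $B$ is active, $V$ decreases linearly in time from $V_B$ to zero.
- If $B$ is passive, $V_u=V_B+U_a(X_u-X_B)$. Here $a\le k$ is the largest coordinate of $Z$, in absolute value, at the first point of the current passive run.

Set
$$S_{j+1}=\sum_{B\text{ active}}\ \sum_e\big(s_e+\tau_j^{-1}\sqrt{l_e}\,V_B^\top R^{-1}\xi_e\big),$$
where $B$ has level $j$ and $e$ runs over the segments between $B$ and the next level. Applying (3.4) to each segment, conditionally on $\mathcal F_j$, gives (3.3).

By (3.2), $|V_B|\le C(|Z_B|+|\Delta_B|)$, which implies the bound on $V_u$. At an active point it gives $2^j|V_B|\le C(1+4^j|\Delta_B|^2)$. There are at most $2d_B$ segments in the inner sum, of total length at most $d_B\tau_j$. Hence (3.1) gives $\mathbb ES_{j+1}^2\le Cm_{j+1}$.

By (3.1) and Borel–Cantelli, the lineage of each tip $i$ ends in an infinite passive run. Thus $V$ has a limit $V_i$, and (3.3) extends to tips by dominated convergence. By (3.2),
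$$|V_i^a|\le C|X_i^a|\quad(a\le k),\qquad V_i^a=0\quad(a>k).\tag{3.5}$$
For a function of the data, smooth the signs of traits $1,\dots,k$ over a width $\epsilon$. No smoothness is needed in the other traits, which $V$ does not move. The last term of (3.3) is then bounded by a multiple of $\sum_{i,a\le k}\mathbb P(|X_i^a|\le\epsilon)$, which tends to zero. ∎

The score of the data is therefore $\mathbb E[S\mid Y]$, and the information is at most $\mathbb ES^2\le CN_k$.

The same construction bounds $K$. Take a contrast whose lowest common level point is $B$. If all level points below $B$ on its two lineages were passive, (3.2) would keep $Z$ within $\frac57|Z_B|$ of $Z_B$ at both tips. One binary trait would then agree at the two tips. So the path of each contrast contains an active point. Paths in a pairing are vertex-disjoint, and (3.1) gives $\mathbb EK\le CN_k$.

### 3.2. Local statistics with small bias

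For tips $i,i'$ whose common ancestor $v$ has height $t$, define the *orientation*
$$O=\operatorname{sgn}(Y_i^1-Y_{i'}^1)\operatorname{sgn}(Y_i^2-Y_{i'}^2),\qquad\operatorname{sgn}0=0.$$
The vector $\xi=(X_i-X_{i'})/\sqrt{2t}\sim\mathcal N(0,R)$ is independent of the midpoint $(Z_i+Z_{i'})/2$. The pair is a contrast, that is $|O|=1$, when the midpoint lies in the centered box with half-widths $\sqrt{t/2}\,|\xi^a|$. This box has volume $(2t)^{k/2}\Pi$, where $\Pi=\prod_{a\le k}|\xi^a|$. In particular, $\mathbb E|O|\asymp t^{k/2}$.

**Lemma 1.** *Given nonnegative weights on the internal nodes, there is a pairing whose common ancestors carry at least a quarter of the total weight.*

*Proof.* Mark each tip independently with probability $1/2$. Working upward, pair the two unpaired marked tips at any node whose daughter clades both contain an odd number of marks. Each node is used with probability $1/4$. ∎

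The weights $t_v^{k/2}$ give $1+\mathbb EK\ge cN_k$, which proves the last claim of Theorem 1.

Define $\kappa_k(\rho)=\mathbb E[\Pi\operatorname{sgn}(\xi^1\xi^2)]/\mathbb E\Pi$. Explicitly,
$$\kappa_1(\rho)=\rho,\qquad\kappa_2(\rho)=\frac{\pi\rho/2}{\sqrt{1-\rho^2}+\rho\arcsin\rho}.$$
Both have positive derivative. If the midpoint has density $q$, then
$$\mathbb E\big[O-\kappa_k|O|\big]=\mathbb E\Big[\big(\operatorname{sgn}(\xi^1\xi^2)-\kappa_k\big)\int_{\rm box}q\Big].\tag{3.6}$$
The constant and linear terms of $q$ contribute nothing to (3.6).

We also need $\gamma_\rho(z)=\mathbb E[O\mid Z_v=\sqrt t\,z]$, which satisfies $\partial_\rho\gamma_\rho>0$. For $k=2$ this holds because $\gamma_\rho=2\{\Phi_2(z;\rho)-\Phi(z_1)\Phi(z_2)\}$, where $\Phi$ and $\Phi_2$ are the univariate and bivariate normal distribution functions. For $k=1$ it holds because $\mathbb E[\operatorname{sgn}(\xi^1\xi^2)\mid\xi^1]=2\Phi(\rho|\xi^1|/\sqrt{1-\rho^2})-1$.

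An *$\varepsilon$-probe* consists of a *site* $u$ of height $s^2$, some tips below it, and a statistic $T$. The statistic depends only on traits $1,\dots,k$ at these tips and on the orientation of one pair of them. It vanishes unless each of those traits takes both values. Finally, $\phi(x)=\mathbb E[T\mid W_u=sx]$ must satisfy
$$|\phi(x)|+|\nabla\phi(x)|\le\varepsilon e^{-0.45|x|^2},\qquad\partial_\rho\mathbb ET\ge s^k.\tag{3.7}$$
Statistics may be tailored to $\rho$, but they are held fixed when we differentiate.

Call a set of tips below $u$ an *$\eta$-star* if every two of them separate at height at least $(1-\eta)s^2$.

**Lemma 2.** *Let $0<\varepsilon\le1$.*

*(a) Two tips below $u$ that separate at height $s^2/D$, with $D\ge C/\varepsilon$, carry an $\varepsilon$-probe with $|T|\le CD^{k/2}$.*

*(b) There are $r$ and $\eta\le1/2$, depending on $\varepsilon$, such that every $\eta$-star with $r$ tips carries an $\varepsilon$-probe with $|T|\le C$. This probe also satisfies*
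$$|\phi|+|\nabla\phi|+|\nabla^2\phi|\le\varepsilon e^{-|x|^2},\qquad \partial_\theta\mathbb E_\theta[T\mid Z_u=sz]\ge c\mathbf 1\{|z|\le1\}-\varepsilon e^{-|x|^2},\tag{3.8}$$
*where $x=\Omega^{-1/2}z$, uniformly for $\rho$ and $\theta$ in a compact subinterval of $(-1,1)$.*

*Proof.* (a) Take $T=bD^{k/2}(O-\kappa_k|O|)$, with $b$ a constant, and put $t=s^2/D$. Expand the conditional Gaussian density of the midpoint to second order in (3.6). This bounds $|\phi|+|\nabla\phi|$ by
$$CbD^{-1}e^{-0.45|x|^2}\,\mathbb E\big[|\xi|^{k+2}e^{C|\xi|^2/D}\big].$$
The same expansion for the marginal density $q_\theta$ gives
$$\mathbb E_\theta T=b(2s^2)^{k/2}\big\{q_\theta(0)\,\mathbb E_\theta\Pi\cdot(\kappa_k(\theta)-\kappa_k(\rho))+O(t)\big\}.$$
The remainder has $\theta$-derivative $O(t)$, and $t\le1/D$. A large $b$ gives (3.7).

(b) First consider an exact star, whose tips are independent given $X_u$. Put $p_a=\Phi(z_a)$, and split the tips into three groups.

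- Two tips give an orientation $O$.
- The second group defines an event $E$ that prescribes, on separate tips, $l$ positive and $l$ negative signs for each trait $a\le k$. Its probability is $\omega=\prod_a(p_a(1-p_a))^l$. Fix $l$ so that $\omega$ and its first two derivatives are at most $Ce^{-2|x|^2}$.
- The remaining tips give independent binomial estimates $\hat p_a$ of the $p_a$.

Let $H(p)=\chi(z)\gamma_\rho(z)$, where $\chi$ is a smooth cutoff, and set $T=b\mathbf 1_E\,(O-H(\hat p))$. Then
$$\mathbb E_\theta[T\mid Z_u=sz]=b\,\omega\,\big(\gamma_\theta-\mathbb EH(\hat p)\big).$$
Here $\mathbb EH(\hat p)$ does not depend on $\theta$. It is a Bernstein polynomial, so it converges to $H$ in $C^2([0,1]^k)$. A wide cutoff, followed by a large $r$, gives (3.8) with $\varepsilon/2$ in place of $\varepsilon$.

In an $\eta$-star, the conditional correlations between distinct tips are at most $\eta$. Place the derivatives on the Gaussian density of the tips and apply Cauchy–Schwarz under the exact star. The quantities in (3.8) change by at most $o(1)\sqrt\omega$ as $\eta\to0$, uniformly in $z$. So (3.8) holds for small $\eta$. With (F1), it gives $\partial_\rho\mathbb ET\ge(cb-C\varepsilon)s^k$, and we fix $b$ large at the outset. ∎

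**Lemma 3.** *Suppose that $(1-\eta)t'\le t<t'$ and $n(t)\ge2r\,n(t')$. Then there are at least $n(t)/(8r)$ edge-disjoint $\eta$-stars with $r$ tips each, all these tips lying on distinct lineages at height $t$. Their sites are nodes with heights in $(t,t']$, and each site has a daughter clade that contains no site.*

*Proof.* Repeatedly choose a lowest node of height at most $t'$ that has at least $r$ unused height-$t$ lineages below it, and use them all. Each group has fewer than $2r$ lineages, and fewer than $r\,n(t')$ lineages remain at the end. This gives at least $n(t)/(4r)$ groups. The chosen nodes form a forest under ancestry. At least half of them have at most one child in this forest, and we keep those. ∎

### 3.3. Removing the bias by a post-order recursion

The biases $\phi$ of different probes are small but strongly dependent, so their sum can swamp the signal. We predict this sum from the data and subtract the prediction.

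A *design at scale $s$* consists of $n$ $\varepsilon$-probes and a set of *calibration tips*. The sites $u_g$ are distinct and have heights $s_g^2\in[s^2,4s^2]$. Let $\mathcal C$ be the tree spanned by $o$ and the calibration tips. We require that from each site an unbranched path of $\mathcal C$, free of other sites, descends to a calibration tip.

Write $m=ns^k$, and let $\bar m_\ell$ be the analogue of $m_\ell$ for $\mathcal C$. The design is *$A$-regular*, for $A\ge1$, if
$$\bar m_\ell\le Am\,(2^\ell s)^{-1/8}\quad\text{for all }\ell\ge0 .$$
Let $\mathcal Y$ be the values of traits $1,\dots,k$ at the calibration tips, and define
$$G=\sum_g\phi_g(W_{u_g}/s_g),\qquad\tilde G=G-\mathbb E[G\mid\mathcal Y],\qquad\Psi=\sum_gT_g-\mathbb E[G\mid\mathcal Y].$$
The last of these is a function of the data.

We use Prékopa's theorem that marginals of log-concave functions are log-concave. We also use the inequality of Brascamp and Lieb (1976): for a density $e^{-U}$ with $\nabla^2U\succ0$,
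$$\operatorname{Var}f\le\mathbb E[\nabla f^\top(\nabla^2U)^{-1}\nabla f].$$
Write $\lambda(\psi)$ for the smallest eigenvalue of $\nabla^2\psi$.

**Lemma 4.** *Let $\psi^g$ be the negative log-likelihood of the calibration tip of probe $g$, as a function of $W_{u_g}=s_gx$. Then $\lambda(\psi^g)\ge cs^{-2}e^{-0.55|x|^2}$.*

*Proof.* Scale so that $s_g=1$. Write the tip value of $Z$ as $Z'+\epsilon\xi'$, where $\xi'$ is standard normal, $Z'\sim\mathcal N(z,\Omega')$, $\Omega'=\Omega-\epsilon^2I$, and $\epsilon$ is a small constant. As a function of $Z'$, the negative log-likelihood of the signs $y$ is $-\sum_a\log\Phi(y_aZ'_a/\epsilon)$. It is convex, with Hessian at least $cI$ on the unit ball. By Brascamp–Lieb,
$$\operatorname{Cov}(Z'\mid y)\preceq\Omega'-c\,\mathbb P(|Z'|\le1\mid y)\,I .$$
The Hessian of $\psi^g$ in $z$ is $\Omega'^{-1}\{\Omega'-\operatorname{Cov}(Z'\mid y)\}\Omega'^{-1}$. Finally, $\mathbb P(|Z'|\le1\mid y)\ge\mathbb P(|Z'|\le1,\,y)\ge ce^{-0.55|x|^2}$ for small $\epsilon$. ∎

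The next lemma passes a gradient bound up one branch. It rests on the covariance representation of Helffer and Sjöstrand (1994), and is close in spirit to the asymmetric covariance estimates of Carlen, Cordero-Erausquin and Lieb (2013).

**Lemma 5.** *Let $\psi$ be smooth and convex with bounded Hessian, and let $F$ be smooth and bounded with bounded gradient. Let $\nu_x(dz)\propto e^{-\psi(z)-|z-x|^2/2t}dz$, with normalizing constant $e^{-\bar\psi(x)}$, and put $\bar F(x)=\int F\,d\nu_x$. Then $|\nabla\bar F|\le\int|\nabla F|\,d\nu_x$. If $|\nabla F|\le\beta\lambda(\psi)$ everywhere, then $|\nabla\bar F|\le\beta\lambda(\bar\psi)$ everywhere.*

*Proof.* We have $\nabla\bar F=\operatorname{Cov}(z,F)/t$ and $\nabla^2\bar\psi=I/t-\operatorname{Cov}(z)/t^2$. Let $z_\tau$ be the stationary Langevin diffusion of $\nu_x$, let $J_\tau$ be its derivative in the starting point, and put $\lambda_\tau=\lambda(\psi)(z_\tau)$. Then
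$$\operatorname{Cov}(z,F)=\int_0^\infty\mathbb E[J_\tau^\top\nabla F(z_\tau)]\,d\tau,\qquad\|J_\tau\|\le e_\tau:=\exp\Big(-\frac\tau t-\int_0^\tau\lambda\Big).$$
The first claim follows from $e_\tau\le e^{-\tau/t}$. For the second, note that $\int_0^\infty(\lambda_\tau+1/t)e_\tau\,d\tau=1$. Applied to linear functions, the representation also gives $\|\operatorname{Cov}(z)\|\le\mathbb E\int e_\tau\,d\tau$. Therefore
$$|\operatorname{Cov}(z,F)|\le\beta\,\mathbb E\!\int\lambda_\tau e_\tau\,d\tau\le\beta\big(1-\|\operatorname{Cov}(z)\|/t\big)=\beta t\lambda(\bar\psi).\qquad∎$$

**Proposition 2.** *Every design satisfies $\mathbb E\tilde G^2\le C\varepsilon^2m$ and, for all $\ell$,*
$$\big\|\mathbb E[\tilde G\mid\mathcal F_\ell,\mathcal Y]\big\|_2^2\le C\varepsilon^2\min(1,2^\ell s)^{1/2}(m+\bar m_{\ell+1}).\tag{3.9}$$
*If the design is $A$-regular, then $\partial_\rho\mathbb E\Psi\ge(1-CA\varepsilon)m$.*

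*Proof.* The posterior density of the site values is a strictly log-concave function times $\prod_ge^{-\psi^g}$. By Brascamp–Lieb, (3.7), Lemma 4 and (F1),
$$\mathbb E\tilde G^2\le C\varepsilon^2\sum_g\mathbb Ee^{-0.35|W_{u_g}/s_g|^2}\le C\varepsilon^2m .$$
This also proves (3.9) when $2^\ell s>1/4$, so assume $2^\ell s\le1/4$.

Split each $\phi_g$ with a cutoff that equals one on $|x|\le L$ and zero on $|x|\ge L+1$. By the preceding argument, the outer parts contribute at most $C\varepsilon^2me^{-0.3L^2}$ to (3.9). The inner parts have $W$-gradient at most $\beta\lambda(\psi^g)$, where $\beta=C\varepsilon se^{0.2L^2}$.

Let $B$ be a level-$\ell$ point of $\mathcal C$ with $n_B$ sites below it. Let $\psi_B$ be the negative log-likelihood of the calibration data below $B$, as a function of $W_B$. Let $F_B$ be the conditional mean of the sum of the inner parts below $B$, given $W_B$ and $\mathcal Y$.

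At a node, these functions add over daughters, and $\lambda$ is superadditive. Along a branch, Lemma 5 applies. A post-order traversal therefore gives
$$|\nabla F_B|\le\beta\lambda(\psi_B)\le C\beta4^\ell d_B.\tag{3.10}$$
For the last inequality, note that $\nabla^2\psi_B\preceq(\mathbf 1^\top\Gamma^{-1}\mathbf 1)I$, where $\Gamma$ is the across-lineage covariance at level $\ell+1$ given $W_B$. Spreading a unit shift evenly over time shows that $\mathbf 1^\top\Gamma^{-1}\mathbf 1\le d_B/\tau_\ell$.

The first claim of Lemma 5, averaged over $\mathcal Y$, gives a second bound:
$$\mathbb E\big[|\nabla F_B|\,\big|\,W_B=x\big]\le Cn_B\,\frac\varepsilon s\,(2^\ell s)^ke^{-c4^\ell|x|^2}.$$
Take the geometric mean of the two bounds, integrate over $x$ using (F1), and sum over $B$ by Cauchy–Schwarz. The result is
$$\sum_B\mathbb E|\nabla F_B|\le C2^\ell\big(\beta\varepsilon\,m\,\bar m_{\ell+1}/s\big)^{1/2}.$$
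By Brascamp–Lieb at level $\ell$ and (3.10), the inner parts contribute at most
$$\sum_B\mathbb E\frac{|\nabla F_B|^2}{\lambda(\psi_B)}\le\beta\sum_B\mathbb E|\nabla F_B|\le C\varepsilon^2e^{0.3L^2}\,2^\ell s\,\sqrt{m\,\bar m_{\ell+1}} .$$
Choosing $e^{0.3L^2}=(2^\ell s)^{-1/2}$ proves (3.9).

Now apply Proposition 1 to the tree $\mathcal C$. It gives
$$\partial_\rho\mathbb E\Psi=\sum_g\partial_\rho\mathbb ET_g-\mathbb E[SG]+\mathbb E[S\tilde G].$$
The first term is at least $m$. The second is $O(\varepsilon m)$, by (3.3), (3.7), (F1) and the bound on $V$. By (3.9) and regularity, the third is at most
$$C\varepsilon\sum_\ell\sqrt{\bar m_\ell}\,\min(1,2^\ell s)^{1/4}\sqrt{m+\bar m_{\ell+1}}\le CA\varepsilon m$$
in absolute value. ∎

### 3.4. Combining scales

We now prove the lower bound in Theorem 1. Fix constants in the following order.

1. Choose $\varepsilon_1$ so that Proposition 2 gives $\partial_\rho\mathbb E\Psi\ge m/2$ whenever $A\varepsilon\le3\varepsilon_1$.
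2. Choose $\ell_0$ so that Lemma 2(a) applies with $\varepsilon_1$ whenever $D\ge4^{\ell_0-1}$.
3. Take $r$ and $\eta$ from Lemma 2(b), with $\varepsilon_2=4^{-\ell_0}\varepsilon_1$.
4. Choose $q$ with $(1-\eta)^q\le4^{-\ell_0}$, and put $\vartheta=(2r)^{-q}/(24r)$.

Call $j$ a *record* if $m_\ell2^{\ell/16}\le m_j2^{j/16}$ for all $\ell\le j$. Every level $\ell$ has a record $j\le\ell$ with $m_\ell\le2^{-(\ell-j)/16}m_j$. So the records carry a constant fraction of $\sum_jm_j$.

Records with $n_j<1/\vartheta$ carry $O(1)$ in total. We may ignore them, because $\operatorname{sgn}(Y_i^1Y_i^2)$ at a single tip already has information at least $c$.

*One design for each record.* Let $j$ be a remaining record. Use tildes for the subtree spanned by those level-$j$ points that share their level-$(j-1)$ ancestor with another. The record property gives $\tilde n_j\ge n_j-n_{j-1}\ge n_j/3$. There are two cases.

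Suppose first that $\tilde m_\ell2^{\ell/8}\ge\vartheta m_j2^{j/8}$ for some $\ell\le j-\ell_0$. Let $j_*$ maximize the left side over this range. Since $\tilde m_{j_*}\le2^{(j-j_*)/16}m_j$, we have $j-j_*\le C$ and $\tilde m_{j_*}\asymp m_j$.

Each level-$j_*$ point of the subtree lies above two tips that separate at a height in $(h_j,h_{j-1}]$. Make that point the site of an $\varepsilon_1$-probe from Lemma 2(a), and choose one calibration tip in its clade. By maximality, the design is 1-regular.

In the other case, the subtree has at most $\vartheta n_j$ lineages at level $\max(j-\ell_0,0)$. Divide the heights between that level and level $j$ into $q$ windows of equal ratio. In some window the number of lineages grows by a factor of at least $2r$. At the bottom of the lowest such window there are at least $(2r)^{-q}n_j/3$ lineages.

Lemmas 2(b) and 3 now give at least $\vartheta n_j$ $\varepsilon_2$-probes, at a scale $s\in[2^{-j},2^{\ell_0-j}]$. Choose a calibration tip in a site-free daughter clade of each site. This design is $4^{\ell_0}$-regular. For $\ell\le j-\ell_0$ this follows from the failure of the first case, and for larger $\ell$ from $\bar m_\ell\le m(2^\ell s)^{-k}$.

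In both cases $m\asymp m_j$, the sites lie between levels $j-C$ and $j$, and the probe tips lie on distinct level-$j$ lineages. The clades from which we chose the calibration tips are disjoint.

*Nesting the designs.* Keep a set $\mathcal J$ of these records that are spaced at least $\Lambda$ apart and carry at least a fraction $1/\Lambda$ of their total weight. Here $\Lambda$ is a large constant.

Proceeding in increasing order, add to design $j$ the calibration tips of all earlier designs. By the record property there are at most $C2^{-\Lambda/2}n_j$ of them. Delete each probe whose calibration clade contains an added tip, together with its own calibration tip. At most half the probes are lost.

The added tips increase $\bar m_\ell$ by at most $C2^{-\Lambda/2}2^{k(j-\ell)}m_j$. For $\ell\le j$ they also increase it by at most $2^{(j-\ell)/16}m_j$. So, for large $\Lambda$, the regularity constant at most triples. The resulting statistics satisfy
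$$\partial_\rho\mathbb E\Psi_j\ge cm_j .$$

*Variance.* Write $\Psi_j=M_j+\tilde G_j$, where $M_j=\sum_g(T_g-\phi_g)$. By (F1), (F2) and Proposition 2, both terms have mean zero and second moment at most $Cm_j$.

Let $j'<j$ belong to $\mathcal J$. The variable $\tilde G_{j'}$ is determined by $\mathcal F_{j'}$ and the calibration data of design $j$. Hence (3.9) gives
$$|\mathbb E\tilde G_j\tilde G_{j'}|\le C2^{-(j-j')/8}\sqrt{m_jm_{j'}} .$$

Next, $\mathbb E[M_j\mid\mathcal F_{j-C}]=0$, and the probes of design $j'$ are independent given $\mathcal F_{j-C}$. Evaluate one of these probes at the level-$(j-C)$ ancestors of its tips. Given $W_{u_g}=s_gx$, its value changes with probability at most $C\min(2^{j'-j},e^{-c|x|^2})$. It follows that $\mathbb E\operatorname{Var}(M_{j'}\mid\mathcal F_{j-C})\le C2^{-(j-j')/2}m_{j'}$, and so
$$|\mathbb EM_jM_{j'}|\le C2^{-(j-j')/4}\sqrt{m_jm_{j'}} .$$

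Thus $\sum_{j\in\mathcal J}\Psi_j$ has variance at most $C\sum_{\mathcal J}m_j$, while its mean has derivative at least $c\sum_{\mathcal J}m_j$. The Cramér–Rao inequality completes the proof of Theorem 1. ∎

## 4. Recovering correlation on infinite trees

### 4.1. Estimation from pairwise comparisons

Fix a pairing and nonnegative weights $w_g$, both chosen from the tree alone. The *pairwise estimator* solves
$$\kappa_k(\hat\rho)=\frac{\sum_gw_gO_g}{\sum_gw_g|O_g|}.$$
Let pair $g$ have common ancestor $v_g$ of height $t_g$. Let $t_{gg'}$ be the height of the common ancestor of $v_g$ and $v_{g'}$, and put $\Sigma_{gg'}=w_gw_{g'}(t_gt_{g'}/t_{gg'})^{k/2}$.

**Lemma 6.** *We have*
$$\mathbb E\Big(\sum_gw_g|O_g|\Big)^2\le C\sum_{g,g'}\Sigma_{gg'},\qquad \mathbb E\Big(\sum_gw_g(O_g-\kappa_k|O_g|)\Big)^2\le C\sum_{g,g'}\Sigma_{gg'}\frac{t_gt_{g'}}{t_{gg'}^2}.$$

*Proof.* By (F2), the fluctuations about the conditional means $\varphi_g(Z_{v_g})$ are bounded by the diagonal terms. For the sum of conditional means, bound the density of $Z_o$ by a constant and apply Plancherel's identity in $Z_o$. This gives the bound
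$$C\sum_{g,g'}w_gw_{g'}\int|\hat\varphi_g(y)\hat\varphi_{g'}(y)|\,e^{-(2t_{gg'}-t_g-t_{g'})y^\top\Omega y/2}\,dy .$$
For the first sum, the box representation gives $|\hat\varphi_g(y)|\le Ct_g^{k/2}e^{-t_gy^\top\Omega y/4}$. For the second, the cancellation in (3.6) gives an extra factor $t_g|y|^2$. The exponentials combine to at most $e^{-ct_{gg'}|y|^2}$, and integration finishes the proof. ∎

*Proof of Theorem 2(a).* For each level-$j$ point $B$ with $\nu(B)>0$, take the highest node at or below $B$ whose daughter clades both have positive $\nu$-mass. It exists because $\nu$ has no atoms. Let $t_B$ be its height. Pair one tip from each daughter clade, with weight $\nu(B)t_B^{-k/2}$.

Let $A_j$ and $D_j$ be the numerator and denominator of the pairwise estimator. Almost every two rays through $B$ separate at height at most $t_B$. So $\mathbb ED_j\ge c$, Lemma 6 bounds $\mathbb ED_j^2$ uniformly in $j$, and
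$$\mathbb E(A_j-\kappa_kD_j)^2\le C\iint t_{u\wedge u'}^{-k/2}\min(1,h_j/t_{u\wedge u'})^2\,d\nu\,d\nu\longrightarrow0 .$$
Along a subsequence that depends only on $\nu$ and the tree, $A_j-\kappa_kD_j\to0$ almost surely. By the Paley–Zygmund inequality, $\limsup D_j>0$ along this subsequence with positive probability. On that event the data determine $\kappa_k(\rho)$. ∎

### 4.2. Mutual absolute continuity

We first show that $Z$ misses the origin at height zero, by a version of the classical extinction argument for critical branching processes. Planar super-Brownian motion similarly has a support of zero area at a fixed time (Perkins, 1989).

*Proof of Theorem 2(b).* We use the maximum norm, and constants may depend on $\sup_jm_j<\infty$. For a level-$j$ point $B$, let $\operatorname{osc}_B$ be the supremum of $|X_{B'}-X_B|$ over level points $B'$ below $B$. Let $n_{j+\ell}(B)$ count its descendants at level $j+\ell$, and put $a_B=\sum_{\ell\ge1}2^{-4\ell}n_{j+\ell}(B)$. Then $\sum_Ba_B\le C2^{kj}$. By Hölder's inequality,
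$$\mathbb E\Big(\sum_{\ell>L}\max_{B'}|\Delta_{B'}|\Big)^8\le C2^{-4L}2^{-8j}a_B,\tag{4.1}$$
where $B'$ runs over the descendants at level $j+\ell$.

This has two consequences. First, $\max_B\operatorname{osc}_B\to0$ almost surely, so $X$ extends continuously to the compact space of rays. Second, for each $\epsilon>0$, the probability that $\operatorname{osc}_B<\epsilon2^{-j}$ has a positive lower bound depending only on $\epsilon$ and an upper bound for $a_B$. Indeed, (4.1) controls the late levels, and the early levels involve boundedly many independent Gaussian increments.

Let $q_B=\mathbb P(\operatorname{osc}_B\ge|Z_B|\mid\mathcal F_j)$. By (F1) and (4.1), $\mathbb E\sum_Bq_B\le C2^{-kj}\sum_Ba_B^{k/8}\le C$. Hence, for large $L$, the following hold together with probability at least $1-CL^{-3/4}$:

- $\sum_Bq_B\le L$;
- $2^j|Z_B|\ge1/L$ for every $B$;
- $2^j|Z_B|\ge Ca_B^{1/8}$, and hence $q_B\le1/2$, for every $B$ with $a_B>L$.

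On this event every $q_B\le1-p_L$, for some $p_L>0$ that does not depend on $j$. The conditional probability that $Z$ vanishes on no ray is then at least $\prod_B(1-q_B)\ge e^{-L/p_L}$. Let $j\to\infty$, apply Lévy's zero–one law, and let $L\to\infty$. Almost surely, $Z$ vanishes on no ray.

By compactness, for any $\epsilon>0$, the event
$$E_j=\{\operatorname{osc}_B<\epsilon|Z_B|\text{ for all level-}j\text{ points }B\}$$
almost surely holds for all large $j$.

At each level-$j$ point $B$, let $a(B)\le k$ be the largest coordinate of $Z_B$ in absolute value. Let $\mathcal D_j$ consist of all the values $X_B$, together with the increments below each $B$ of all traits except $a(B)$. The law of those increments does not involve $\rho$. So $\mathcal D_j$ has equivalent laws under $\rho$ and $\theta$.

Compute data $Y^{(j)}$ from $\mathcal D_j$ by giving trait $a(B)$ its sign at $B$ throughout the clade. For $\epsilon<1$, we have $Y=Y^{(j)}$ on $E_j$. Let $E_j'\supset E_j$ be the event defined like $E_j$, but using only the increments in $\mathcal D_j$.

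Under $\theta$, the omitted increments are a fixed linear combination of the retained ones plus an independent Brownian motion. For small $\epsilon$, the second consequence of (4.1) therefore gives $\mathbb P_\theta(Y=Y^{(j)}\mid\mathcal D_j)>0$ on $E_j'$.

Now suppose that $\mathbb P_\theta(Y\in\mathcal A)=0$. Then $\{Y^{(j)}\in\mathcal A\}\cap E_j'$ is null under $\theta$, and hence under $\rho$. So $\mathbb P_\rho(Y\in\mathcal A,\,E_j)=0$ for every $j$, and $\mathbb P_\rho(Y\in\mathcal A)=0$. ∎

## 5. Application to coalescent and Yule trees

### 5.1. Kingman's coalescent

Here each pair of lineages merges at rate one (Kingman, 1982). The root height is of order one, so rescaling does not affect orders in probability. The $i$th highest node has expected height $2/i-2/N$, and the nodes with $N/3\le i\le N/2$ have heights of order $1/N$. Thus $N_1\asymp\sqrt N$. The total length is asymptotic to $2\log N$, so $N_2\asymp\log N$.

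The infinite tree satisfies $t\,n(t)\to2$ almost surely (Aldous, 1999). Theorem 2(b) therefore applies for $k=2$.

For $k=1$, use Lemma 1 to choose at least $cN$ pairs with $t_g\asymp1/N$, and give them unit weights. Two tips merge after an exponential time, so
$$\sum_{g,g'}t_{gg'}^{-1/2}=O_P(N^2),\qquad\sum_{g,g'}t_{gg'}^{-5/2}=O_P(N^{7/2}).$$
By Lemma 6 and Paley–Zygmund, $\sum_g|O_g|\ge c\sqrt N$ with probability bounded away from zero. Also $\sum_g(O_g-\rho|O_g|)=O_P(N^{1/4})$. The mean orientation of the contrasts thus attains the rate $N^{-1/4}$, which proves Theorem 3(a). ∎

For a sense of scale, take $N=535$ and place each node at its expected height. Then $N_1\approx36$ and $N_2\approx7$.

### 5.2. Yule trees

Going back in time, $i$ lineages wait an exponential time of rate $i$, and then a uniformly chosen pair merges. Before rescaling, $n(h)$ is the number of $N$ independent standard exponentials that exceed $h$, or one if there are none. The root height is $\log N+O_P(1)$, and therefore $N_k\asymp N/(\log N)^{k/2}$. Appendix A turns the statistic $\Psi$ into an estimator with the rate claimed in Theorem 3(b).

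## 6. Discussion

A tree informs the correlation between two binary traits only where both latent values are near their thresholds at once. A split at height $t$ has a chance of order $t$ of being in such a place, against order $\sqrt t$ for a mixed pair. Adding close relatives of sampled taxa therefore helps continuous pairs most, mixed pairs less, and binary pairs least. The identity $N_k\asymp1+\mathbb EK$ gives a precise form, within the probit model, to the principle that the sample size is the number of independent contrasts.

Kingman's coalescent sits exactly at the threshold for binary pairs. Its Fisher information diverges, yet every likelihood ratio stays bounded almost surely. No sampler or prior can overcome this limit.

Several questions remain open. We assume contemporaneous tips, so our theorems do not cover serial samples such as the HIV data of Zhang et al. (2021). The two conditions in Theorem 2 meet at dimension $k/2$, but some trees satisfy neither. We have not tracked constants, and we have not shown that the Bayesian posterior attains the optimal rates.

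## Appendix A. A rate-optimal estimator on Yule trees

Fix $\alpha>0$. Constants $A$, $A_1$ and $A_2$ depend on $\alpha$ but not on $\varepsilon$, which we choose last.

### A.1. The design

Take $r$ and $\eta$ from Lemma 2(b). Put $w=\log(4r)$ and $t=w/\eta$, and apply Lemma 3 to the unscaled window $[t,t+w]$. With probability tending to one, this gives a design with $n\ge Ne^{-t-w}/3$ probes and $s^2\sim t/\log N$. Thus $m\asymp N_k$, with constants depending on $\varepsilon$.

By Doob's inequality, with probability at least $1-\alpha$ we have $n(h)\le1+A_1Ne^{-h}$ for all $h$. For $h\ge2t$ this gives $n(h)/n\le1/n+3A_1e^{-h/4}$. Hence $\sum_\ell\bar m_\ell\le Am$.

When $i$ lineages remain, two given tips have merged with probability at most $2/(i+1)$. Take $i=\lceil\log^3N\rceil$. Then all but $o_P(m^2)$ pairs of sites separate at rescaled height $1-o_P(1)$. By Chebyshev's inequality given $X_o$,
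$$\#\{g:|Z_{u_g}|\le s\}\ge m/A_2\tag{A.1}$$
with probability at least $1-\alpha$, for large $N$.

Apply the pairwise estimator to one pair from each probe, with unit weights. The second bound in Lemma 6 is $o_P(m^2)$. On (A.1), the denominator is at least $cm/A_2-O_P(\sqrt m)$, by (F2). This gives a preliminary estimate whose error is $o_P(1)$ on (A.1).

Let $T_g^\theta$, $G^\theta$, $\tilde G^\theta$ and $\Psi^\theta$ denote the quantities built for correlation $\theta$. Take a grid whose spacing is a small multiple of $N_k^{-1/2}$. By (2.1) we may assume, at a cost $\alpha$ in probability, that $\rho$ is a grid point.

Our estimator minimizes $|\Psi^\theta|$ over the grid points within $\delta_0/2$ of the preliminary estimate, where $\delta_0$ is a small constant. We know that $\Psi^\rho=O_P(\sqrt m)$. It remains to bound $|\Psi^\theta|$ from below when $\delta=|\theta-\rho|\le\delta_0$.

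### A.2. An exponential bound and a coupling

Work first under $\theta$, and put $Q=\sum_ge^{-|W_{u_g}/s_g|^2}$. For $|\tau|\le c$ and a large constant $C_1$,
$$\mathbb E_\theta\exp\big(\tau\tilde G^\theta/\varepsilon-C_1\tau^2Q\big)\le1.\tag{A.2}$$
To prove this, condition on $\mathcal Y$ and take the logarithm. The result vanishes at $\tau=0$, together with its first derivative. Its second derivative is $\operatorname{Var}(G^\theta/\varepsilon-2C_1\tau Q)-2C_1\mathbb EQ$, computed under the tilted law. By (3.8), the tilt preserves half the curvature in Lemma 4. Brascamp–Lieb then bounds the variance by $C\,\mathbb EQ$, so the second derivative is nonpositive.

Now work under $\rho$, and repeat the construction of Proposition 1 on $\mathcal C$. In place of $U_a$ use $L_a-I$, where $L_a$ fixes the other trait $a'$ and sends
$$x^a\mapsto\theta x^{a'}+\sqrt{\tfrac{1-\theta^2}{1-\rho^2}}\,(x^a-\rho x^{a'}).$$
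Call the resulting field $V'$, and put $X'=X+V'$. The bounds on $V$ hold for $V'$ with an extra factor $C\delta$. By (3.5), $X'$ and $X$ give the same data if $\delta_0$ is small.

Below a passive point, the increments of $X'$ have exactly the law prescribed by $\theta$. Below an active point they have correlation $\rho$ and drift $-V'_B/\tau_j$. Let $\mathcal L$ be the ratio of their actual conditional density to their density under $\theta$, multiplied over $X_o$ and all segments below active points. Changing measure level by level and using Fatou's lemma, we obtain
$$\mathbb P_\rho(X'\in E,\ \log\mathcal L\le y)\le e^y\,\mathbb P_\theta(X\in E)\tag{A.3}$$
for events $E$ that depend on nodes, level points and tips of $\mathcal C$.

With $j(B)$ the level of $B$, define a variable that does not depend on $\theta$:
$$\mathcal K=\sum_{B\text{ active}}d_B\big(1+4^{j(B)}|\Delta_B|^2\big)^2+\sum_g\Big(1+\frac{|Z_{u_g}|+\zeta_{u_g}}s\Big)e^{-c(|Z_{u_g}|-\zeta_{u_g})_+^2/s^2}.$$
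By (3.1) and (F1), $\mathbb E\mathcal K\le CAm$. Each active point contributes to $\log\mathcal L$ a term whose conditional mean and variance are at most $C\delta^2$ times its term in $\mathcal K$. So $\log\mathcal L$ is at most $C\delta^2\mathcal K$ plus a martingale of variance at most $CA\delta^2m$. The bound on $V'$ and (3.8) also give
$$Q(X')\le\mathcal K,\qquad|G^\theta(X)-G^\theta(X')|\le C\varepsilon\delta\mathcal K.\tag{A.4}$$

### A.3. Proof of Theorem 3(b)

Increase $A_2$ so that $\mathcal K\le A_2m$ with probability at least $1-\alpha$. Work on this event and on (A.1). Since $X$ and $X'$ give the same calibration data,
$$\Psi^\theta=\sum_g(\mathbb E_\rho-\mathbb E_\theta)[T_g^\theta\mid X_{u_g}]+\big\{G^\theta(X)-G^\theta(X')\big\}+\sum_g\big\{T^\theta_g-\mathbb E_\rho[T^\theta_g\mid X_{u_g}]\big\}+\tilde G^\theta(X').$$
For $\varepsilon$ small in terms of $A_2$, and with $b=c/A_2$, the four terms behave as follows.

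1. By (3.8) and (A.1), the first is at least $4b\delta m$ in absolute value.
2. By (A.4), the second is at most $b\delta m$ in absolute value.
3. By (F2), the third exceeds $b\delta m$ in absolute value with probability $O(1/(\delta^2m))$.
4. For the fourth, use (A.2) with $\tau=\pm\delta$ and (A.3) with $y=2CA_2\delta^2m$. It exceeds $b\delta m$ in absolute value with probability at most
$$2\exp\{-\delta^2m\,(b/\varepsilon-CA_2)\}+O(1/(\delta^2m))=O(1/(\delta^2m)).$$

Summed over the grid points with $\delta\ge C'/\sqrt m$, these probabilities are $O(1/C')$. For large $C'$, every such point therefore has
$$|\Psi^\theta|\ge bC'\sqrt m>|\Psi^\rho|,$$
except with probability $\alpha$. The estimator is then within $C'/\sqrt m$ of $\rho$. The total failure probability is a fixed multiple of $\alpha$, which was arbitrary. ∎

## References

Aldous, D. J. (1999). Deterministic and stochastic models for coalescence (aggregation and coagulation). *Bernoulli* **5** 3–48.

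Ané, C. (2008). Analysis of comparative data with hierarchical autocorrelation. *Ann. Appl. Stat.* **2** 1078–1102.

Ané, C., Ho, L. S. T. and Roch, S. (2017). Phase transition on the convergence rate of parameter estimation under an Ornstein–Uhlenbeck diffusion on a tree. *J. Math. Biol.* **74** 355–385.

Bartoszek, K. (2016). Phylogenetic effective sample size. *J. Theoret. Biol.* **407** 371–386.

Brascamp, H. J. and Lieb, E. H. (1976). On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems. *J. Funct. Anal.* **22** 366–389.

Carlen, E. A., Cordero-Erausquin, D. and Lieb, E. H. (2013). Asymmetric covariance estimates of Brascamp–Lieb type and related inequalities for log-concave measures. *Ann. Inst. H. Poincaré Probab. Stat.* **49** 1–12.

Cybis, G. B. et al. (2015). Assessing phenotypic correlation through the multivariate phylogenetic latent liability model. *Ann. Appl. Stat.* **9** 969–991.

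Felsenstein, J. (2005). Using the quantitative genetic threshold model for inferences between and within species. *Philos. Trans. R. Soc. B* **360** 1427–1434.

Felsenstein, J. (2012). A comparative method for both discrete and continuous characters using the threshold model. *Amer. Nat.* **179** 145–156.

Gardner, J. D. and Organ, C. L. (2021). Evolutionary sample size and consilience in phylogenetic comparative analysis. *Syst. Biol.* **70** 1061–1075.

Grafen, A. and Ridley, M. (1997). A new model for discrete character evolution. *J. Theoret. Biol.* **184** 7–14.

Helffer, B. and Sjöstrand, J. (1994). On the correlation for Kac-like models in the convex case. *J. Stat. Phys.* **74** 349–409.

Ho, L. S. T. and Ané, C. (2013). Asymptotic theory with hierarchical autocorrelation: Ornstein–Uhlenbeck tree models. *Ann. Statist.* **41** 957–981.

Ho, L. S. T. and Dinh, V. (2022). When can we reconstruct the ancestral state? A unified theory. arXiv:2111.07445.

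Ho, L. S. T., Dinh, V., Matsen, F. A. and Suchard, M. A. (2019). On the convergence of the maximum likelihood estimator for the transition rate under a 2-state symmetric model. arXiv:1903.03919.

Kingman, J. F. C. (1982). The coalescent. *Stochastic Process. Appl.* **13** 235–248.

Maddison, W. P. (2000). Testing character correlation using pairwise comparisons on a phylogeny. *J. Theoret. Biol.* **202** 195–204.

Maddison, W. P. and FitzJohn, R. G. (2015). The unsolved challenge to phylogenetic correlation tests for categorical characters. *Syst. Biol.* **64** 127–136.

Perkins, E. (1989). The Hausdorff measure of the closed support of super-Brownian motion. *Ann. Inst. H. Poincaré Probab. Stat.* **25** 205–224.

Read, A. F. and Nee, S. (1995). Inference from binary comparative data. *J. Theoret. Biol.* **173** 99–108.

Zhang, Z., Nishimura, A., Bastide, P., Ji, X., Payne, R. P., Goulder, P., Lemey, P. and Suchard, M. A. (2021). Large-scale inference of correlation among mixed-type biological traits with phylogenetic multivariate probit models. *Ann. Appl. Stat.* **15** 230–251. arXiv:1912.09185.
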